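\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\l{\lambda}
\def\p{\partial}
\def\e{\mathrm{e}}
\def\eps{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bD}{\overline{\Delta}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{On the completeness of wave functions for linear equations
associated with dispersionless integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the linear equations generated by Abelian and matrix extensions of
the Lax pairs of the self-dual conformal structure equations and the
Manakov-Santini system. On an arbitrary smooth background, we prove that every
smooth solution is locally the integral of a smooth wave function over the real
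spectral line, and we find the kernel of this transform. No analyticity is
assumed. The result covers the linearisations of both systems without any
reduction. In five and more dimensions the corresponding statement is false.
\end{abstract}

\section{Introduction}

The Abelian extension of a dispersionless Lax pair leads to a linear second
order equation $Q\phi=0$, whose coefficients depend on a solution of the
nonlinear system. Bogdanov \cite{B24}, continuing \cite{B21}, showed that
contour integrals of wave functions solve this equation for the self-dual
conformal structure (SDCS) equations and for the Manakov-Santini (MS) system.
He also obtained solutions of the linearised equations for several reductions
(see also \cite{Serg17}). These solutions are called general in \cite{B24} on
the basis of a count of arbitrary functions. The wave functions used there are
analytic or formal, whereas $Q$ is hyperbolic or ultrahyperbolic and has
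nonanalytic solutions even on the trivial background.

In the present work we prove completeness in the smooth category. For every
smooth real solution of the SDCS equations or the MS system, \emph{every}
smooth solution of $Q\phi=0$ is locally the integral of a smooth wave function
over the real line (Theorems \ref{T1} and \ref{T2}). The proof works for matrix
extensions. As a consequence we obtain all smooth local solutions of the full
linearised SDCS and MS systems. Completeness does not follow from the Lax
structure alone: it fails for a pair of the same type in five dimensions
(Theorem \ref{T3}). The results are local, and the wave function is obtained by
a convergent iteration rather than by a closed inversion formula.

For analytic data, completeness belongs to the classical theory of the Penrose
transform \cite{EPW,Hit}; a local real analytic version in split signature is
given in \cite{Ary}. Smooth solutions of the flat ultrahyperbolic equation are
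the subject of John's theorem \cite{John} and of \cite{Wood,East}, and the wave
equation on de Sitter 3-space is treated globally in \cite{Nak}. We know of no
earlier completeness theorem for smooth local solutions on a general curved
background. The symmetries that enter our description of the linearised systems
are known in formal and analytic form as Orlov-Schulman symmetries
\cite{B25,B26}, and the adjoint action of a Lax pair was used to construct
symmetries in \cite{MSer}. Our contribution here is that their smooth
counterparts exhaust the solutions.

The main step is to solve the inhomogeneous Lax equations in functions
holomorphic in a half-plane and smooth up to its boundary (Lemma \ref{L1}). We
use the complex structure on the bundle of half-planes and the blow-down of its
boundary, as in \cite{East,Mas,LM}. Boundary regularity is obtained by
combining $L^2$ estimates with an iteration of Nash-Moser type, in the spirit
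of Dufresnoy's work on the standard $\bar\p$ operator \cite{Duf}. This analytic
part occupies the Appendices.

\section{Extensions of the SDCS equations}

Throughout, smooth means $C^\infty$, and the background is real and smooth near
the origin. We write $\p_1=\p_x$, $\p_2=\p_y$ and consider Lax pairs
\be
X_A=V_A-\l\p_A+h_A\p_\l,\quad h_A=\p_Ah,\qquad [X_1,X_2]=-bX_1,
\label{Lax}
\ee
where $A=1,2$, together with the operator $Q=\p_1V_2-\p_2V_1$. In the SDCS case
\cite{BDM} we have
\[
V_1=\p_z+F_x\p_x+G_x\p_y,\quad V_2=\p_w+F_y\p_x+G_y\p_y,\quad h=f,\quad b=0.
\]
Then $Q=V_2\p_x-V_1\p_y$, and the commutation relation is the system
\be
QF=f_y,\qquad QG=-f_x,\qquad Qf=0.
\label{SDCS}
\ee
It is a local form of the self-duality equations for conformal structures of
signature $(2,2)$ \cite{DFK}. We keep $b$ in the formulas, since it is nonzero
in Section 3.

An \emph{extension} of (\ref{Lax}) is a pair of operators
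\be
\nabla_A=P_A-\l D_A+h_A\p_\l,\qquad [\nabla_1,\nabla_2]=-b\nabla_1,
\label{ext}
\ee
where $P_A=V_A+M_A$, $D_A=\p_A+N_A$, and $M_A,N_A$ are smooth complex
$\ell\times\ell$ matrices independent of $\l$. We associate with it the equation
\be
L\phi=0,\qquad L=D_1P_2-D_2P_1 .
\label{L}
\ee
The trivial extension gives $L=Q$. The choice $N_A=0$, $M_A=\p_A\Phi$ is the
matrix extension of \cite{B21,B24}. For it, (\ref{ext}) means
$Q\Phi=[\Phi_x,\Phi_y]$, and
\be
L=Q+\Phi_y\p_x-\Phi_x\p_y.
\label{LPhi}
\ee

The coefficients of $\l^2$ and $\l$ in (\ref{ext}) give $[D_1,D_2]=0$ and
$L=P_2D_1-P_1D_2-bD_1$. Therefore
\begin{gather}
D_1\nabla_2-D_2\nabla_1=L+\p_\l(h_2D_1-h_1D_2),
\label{id1}\\
(\nabla_1D_2-\nabla_2D_1+bD_1)\phi=-L\phi\quad\text{if }\p_\l\phi=0.
\label{id2}
\end{gather}

\subsection*{Representation by wave functions}

Let $\Omega$ be a neighbourhood of the origin. An \emph{admissible wave
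function} on $\Omega$ is a solution $\Psi:\Omega\times\R\to\C^\ell$ of
$\nabla_1\Psi=\nabla_2\Psi=0$ such that $(1+\l^2)\Psi$ is smooth on
$\Omega\times\R P^1$. Thus $\Psi\,d\l$ is a smooth form on the closed contour
$\R\cup\{\infty\}$. We put
\be
\phi=\int_{-\infty}^{\infty}\Psi\,d\l .
\label{int}
\ee
We say that $\Psi$ is \emph{of type} $\pm$ if $(\l\pm i)^2\Psi$ extends to a
function holomorphic for $\pm\operatorname{Im}\l>0$ and smooth on the product
of $\Omega$ with the closed half-plane, including $\l=\infty$.

\begin{theorem}\label{T1}
Consider any extension over a smooth solution of (\ref{SDCS}) on $\Omega$.
\begin{itemize}
\item[(a)] For an admissible wave function, (\ref{int}) solves $L\phi=0$.
\item[(b)] There is a neighbourhood $\Omega'\subset\Omega$ of the origin such
that every smooth solution of $L\phi=0$ on $\Omega$ is given on $\Omega'$ by
(\ref{int}) with an admissible wave function.
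\item[(c)] The integral (\ref{int}) vanishes identically if and only if
$\Psi=\Psi_++\Psi_-$, where $\Psi_\pm$ are admissible wave functions of type
$\pm$.
\end{itemize}
\end{theorem}

Nonanalytic wave functions are indispensable in (b). On the trivial background
any smooth function of $z,w$ solves $Q\phi=0$, while contour integrals of
analytic functions of $\l$, $x+\l z$, $y+\l w$ are analytic.

The coordinate $\nu=(\l-i)/(\l+i)$ identifies the closed upper half-plane,
including $\infty$, with the closed unit disc $\bD$. We state the main lemma in
a form that also serves for the MS system.

Let $(m,k)$ be $(2,1)$ or $(1,2)$, and let $B\subset\C^m$ be a ball centred at
$0$, with coordinates $\xi_A$. On $B\times\bD$ consider $\nabla_0=Y_0=\p_{\bar\nu}$
and operators $\nabla_A=Y_A+a_A$, $1\le A\le m$. Here $Y_A$ are complex vector
fields without a $\p_{\bar\nu}$ component, $a_A$ are matrices, and all
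coefficients are smooth on $B\times\bD$ and holomorphic in $\nu$. Let $\cD$ be
the span of $Y_0,\dots,Y_m$. We assume the following.
\begin{itemize}
\item[(i)] $[Y_i,Y_j]=\sum c_{ij}^lY_l$ and
$[\nabla_i,\nabla_j]=\sum c_{ij}^l\nabla_l$ for some smooth functions $c_{ij}^l$.
\item[(ii)] At $\xi=0$ we have $Y_A=\p_{\bar\xi_A}-\nu^k\p_{\xi_A}$ modulo $\p_\nu$.
\item[(iii)] Along $B\times\p\Delta$ we have $\cD=(\cR\otimes\C)\oplus\C Y_0$,
where $\cR$ is a real distribution of rank $m$ tangent to $B\times\p\Delta$.
\end{itemize}
We regard $\nabla$ as a flat connection along $\cD$, and a collection
$\alpha=(\alpha_j)$ of $\C^\ell$-valued functions as a form on $\cD$, with
$\alpha_j=\alpha(Y_j)$. It is \emph{closed} if
$\nabla_i\alpha_j-\nabla_j\alpha_i=\sum c_{ij}^l\alpha_l$.

\begin{lemma}\label{L1}
There is a smaller ball $B'$ centred at $0$ such that, for every smooth closed
form $\alpha$ on $B\times\bD$ with $\alpha_0=0$, the system
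$\nabla_j\chi=\alpha_j$, $0\le j\le m$, has a solution
$\chi\in C^\infty(B'\times\bD)$.
\end{lemma}

The lemma is proved in Appendices 1--3.

\begin{proof}[Proof of Theorem \ref{T1}]
For (a), apply (\ref{id1}) to $\Psi$ and integrate, as in \cite{B24}.

For (b), we look for a solution of $\nabla_A\psi_+=-D_A\phi$ in the upper
half-plane of the form
\[
\psi_+=\frac{\phi}{\l+i}+\frac{\chi_+}{(\l+i)^2}.
\]
The equations for $\chi_+$ are
\be
\nabla'_A\chi_+=\alpha_A,\qquad
\begin{aligned}
\nabla'_A&=(\l+i)^2\nabla_A(\l+i)^{-2}=\nabla_A-\frac{2h_A}{\l+i},\\
\alpha_A&=-(\l+i)(P_A+iD_A)\phi+h_A\phi .
\end{aligned}
\label{inh}
\ee
By (\ref{id2}) and $L\phi=0$, the form $(D_1\phi,D_2\phi)$ is closed for
$\nabla$. Hence $\alpha$ is closed for $\nabla'$. We multiply (\ref{inh}) by
$1-\nu=2i/(\l+i)$. Since $\p_\l=(1-\nu)^2\p_\nu/2i$, all coefficients and
right-hand sides become polynomial in $\nu$, and
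\[
Y_A:=(1-\nu)X_A=(V_A-i\p_A)-\nu(V_A+i\p_A)\quad\text{modulo }\p_\nu .
\]
Choose complex linear coordinates on $\R^4$ with $\p_{\bar\xi_A}=V_A-i\p_A$ at
the origin. Then (i) and (ii) hold with $(m,k)=(2,1)$. Condition (iii) holds
because $X_1,X_2$ are real for real $\l$. Lemma \ref{L1} gives $\chi_+$,
holomorphic in $\l$ and smooth on the closed half-plane.

Apply the same argument to $\bar\phi$ and the complex conjugate extension, and
conjugate the result. We get a solution
$\psi_-=\phi/(\l-i)+\chi_-/(\l-i)^2$ of the same equations in the lower
half-plane. On the real line,
\[
\Psi=\frac{\psi_--\psi_+}{2\pi i}
=\frac{\phi}{\pi(1+\l^2)}
+\frac1{2\pi i}\left(\frac{\chi_-}{(\l-i)^2}-\frac{\chi_+}{(\l+i)^2}\right)
\]
is an admissible wave function. The last two terms have zero integrals by
Cauchy's theorem, so (\ref{int}) holds.

For (c), functions of type $\pm$ have zero integral for the same reason.
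Conversely, expand $(1+\l^2)\Psi=\sum_{j\in\mathbb Z}c_j\nu^j$. Then
$\int\Psi\,d\l=\pi c_0$. If $c_0=0$, the terms with $\pm j>0$ give a
decomposition $\Psi=\Psi_++\Psi_-$ into functions of type $\pm$. The functions
$\nabla_A\Psi_+$ and $-\nabla_A\Psi_-$ are holomorphic in opposite half-planes,
agree on $\R$ and are $O(1/\l)$. They vanish by Liouville's theorem.
\end{proof}

\subsection*{The linearised SDCS system}

Put $(F^1,F^2,F^3)=(F,G,f)$. Let $\nabla_A\Xi=[X_A,\Xi]$ act on vector fields
$\Xi=\Xi^1\p_x+\Xi^2\p_y+\Xi^3\p_\l$. In components,
\[
(\nabla_A\Xi)^c=X_A\Xi^c-\sum_{B=1,2}\Xi^B\p_B\p_AF^c+\delta_A^c\,\Xi^3 .
\]
By the Jacobi identity this is an extension, with $N_A=0$. Its operator is
\[
(L\phi)^c=Q\phi^c+\sum_{B=1,2}\bigl(\phi^B_y\,\p_BF^c_x-\phi^B_x\,\p_BF^c_y\bigr)
-\delta^c_1\phi^3_y+\delta^c_2\phi^3_x .
\]
The variation of $Q$ in the direction $\delta F^c=\phi^c$ is
$\sum_B(\phi^B_y\p_B\p_x-\phi^B_x\p_B\p_y)$. Hence $L\phi=0$ is exactly the
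linearisation of (\ref{SDCS}).

\begin{corollary}
The smooth solutions of the linearised system (\ref{SDCS}) are locally
precisely the triples
\[
(\delta F,\delta G,\delta f)=\int_{-\infty}^\infty(\Xi^1,\Xi^2,\Xi^3)\,d\l,
\]
where $[X_1,\Xi]=[X_2,\Xi]=0$ and the functions $(1+\l^2)\Xi^c$ are smooth on
$\R P^1$ and in the space variables.
\end{corollary}

Wherever real scalar wave functions $\Psi^0,\Psi^1,\Psi^2$ can replace $\l,x,y$
as coordinates, such a field is $\sum g^a(\Psi^0,\Psi^1,\Psi^2)\,\p/\p\Psi^a$
with smooth $g^a$. This is the form of the generators in \cite{B26}.

Similarly, (\ref{LPhi}) in the adjoint representation is the linearisation of
$Q\Phi=[\Phi_x,\Phi_y]$. Theorem \ref{T1} therefore also gives all smooth local
solutions of the linearised self-dual Yang-Mills equations, in this gauge, on
an SDCS background.

\section{Extensions of the Manakov-Santini system}

For the MS system \cite{MS07}, a local form of the Lorentzian Einstein-Weyl
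equations \cite{DFK}, we take (\ref{Lax}) with
\[
V_1=\p_y+v_x\p_x,\quad V_2=\p_t+(v_y-u)\p_x,\quad h=u,\quad b=u_x .
\]
The usual commuting pair is $X_1$ and $\hat X_2=X_2+\l X_1$. We have
\[
Q=\p_t\p_x-\p_y^2-(u-v_y)\p_x^2-v_x\p_x\p_y-u_x\p_x,
\]
and the system reads
\be
Qv+u_xv_x=0,\qquad Qu=0.
\label{MS}
\ee

\begin{theorem}\label{T2}
Statements (a)--(c) of Theorem \ref{T1} hold for any extension over a smooth
solution of (\ref{MS}).
\end{theorem}

\begin{proof}
Only the solvability of (\ref{inh}) needs a new argument. We solve it first
over a spacelike plane and then extend the solution along a real vector field.

Let $\cD$ be spanned by $(1-\nu)X_1$, $(1-\nu)X_2$, $\p_{\bar\nu}$. As before,
$\nabla'$ is a smooth flat connection along $\cD$, and $\alpha$ is closed, with
$\alpha(\p_{\bar\nu})=0$. In the frame $e_0=\p_x$, $e_1=V_1$, $e_2=V_2+v_xV_1$,
\[
X_1=e_1-\l e_0+u_x\p_\l,\qquad
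\tilde X_2:=X_2+v_xX_1=e_2-\l e_1+\tilde h\p_\l,
\]
where $\tilde h=u_y+v_xu_x$. Let $q$ be the linear function with $e_0q=e_2q=1$,
$e_1q=0$ at the origin, and let $\Sigma=\{q=0\}$. The section
\[
Y=i(1-\nu)^2\bigl((\tilde X_2q)X_1-(X_1q)\tilde X_2\bigr)
\]
of $\cD$ is polynomial in $\nu$ and tangent to $\Sigma\times\bD$. At the origin,
modulo $\p_\nu$,
\[
Y=i(1-\nu)^2\bigl((1-\l^2)e_1+\l(e_2-e_0)\bigr)=E-\nu^2\bar E,
\qquad E=2ie_1-(e_2-e_0).
\]
Choose a complex coordinate on $\Sigma$ with $\p_{\bar\xi}=E$. For real $\l$,
the field $Y$ is a multiple of a real field. Thus Lemma \ref{L1} applies with
$(m,k)=(1,2)$. It gives a smooth $\chi$ on $(\Sigma\cap\Omega')\times\bD$, for
some neighbourhood $\Omega'$, such that $\alpha-\nabla'\chi$ vanishes on $Y$
and $\p_{\bar\nu}$.

Put $c=\tilde h-\bar\l u_x$ and
\[
T=\frac{\tilde X_2-\bar\l X_1+\bar c\,\p_{\bar\l}}{1+|\l|^2}
=\frac{e_2-(\l+\bar\l)e_1+|\l|^2e_0+c\,\p_\l+\bar c\,\p_{\bar\l}}{1+|\l|^2}.
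\]
This is a real section of $\cD$, smooth at $\l=\infty$ and tangent to
$|\nu|=1$. At the origin $Tq=1$ for all $\l$. After shrinking $\Omega'$, we can
therefore extend $\chi$ to $\Omega'\times\bD$ by solving the ordinary
differential equation $\nabla'_T\chi=\alpha(T)$.

The form $\beta=\alpha-\nabla'\chi$ is closed and $\beta(T)=0$. Hence
$\nabla'_T\beta(Y')=\beta([T,Y'])$ for every section $Y'$ of $\cD$. This is a
homogeneous linear system along the trajectories of $T$. On $\Sigma\times\bD$
the fields $T,Y,\p_{\bar\nu}$ span $\cD$, so $\beta=0$ there. Thus $\beta=0$
everywhere.
\end{proof}

\subsection*{The linearised MS system}

On vector fields $\Xi=p\,\p_x+r\,\p_\l$ define
\[
\nabla_1\Xi=[X_1,\Xi],\qquad \nabla_2\Xi=[\hat X_2,\Xi]-\l[X_1,\Xi].
\]
Since $[X_1,\hat X_2]=0$ and $X_1\l=u_x$, we have
$[\nabla_1,\nabla_2]=-u_x\nabla_1$. This is an extension with
\begin{align*}
D_1(p,r)&=(p_x,\;r_x),\qquad D_2(p,r)=(p_y-r,\;r_y),\\
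P_1(p,r)&=(V_1p-v_{xx}p+r,\;\;V_1r-u_{xx}p),\\
P_2(p,r)&=(V_2p+(u_x-v_{xy})p-v_xr,\;\;V_2r-u_{xy}p-u_xr).
\end{align*}
For $\phi=(\delta v,\delta u)$, equation (\ref{L}) becomes
\begin{align*}
Q\,\delta v+(u_x-v_{xy})\,\delta v_x+v_{xx}\,\delta v_y-v_{xx}\,\delta u&=0,\\
Q\,\delta u-u_{xy}\,\delta v_x+u_{xx}\,\delta v_y-(u_x\,\delta u)_x&=0,
\end{align*}
which is the linearisation of (\ref{MS}).

\begin{corollary}
The smooth solutions of the linearised MS system are locally precisely the
pairs
\[
(\delta v,\delta u)=\int_{-\infty}^\infty(p,r)\,d\l,
\]
where $p\,\p_x+r\,\p_\l$ commutes with $X_1,\hat X_2$, and $(1+\l^2)(p,r)$ is
smooth on $\R P^1$ and in the space variables.
\end{corollary}

Wherever real scalar wave functions have
$J=\Psi^0_\l\Psi^1_x-\Psi^0_x\Psi^1_\l\neq0$, the integrands are locally
\[
p=J^{-1}(g^1\Psi^0_\l-g^0\Psi^1_\l),\qquad
r=J^{-1}(g^0\Psi^1_x-g^1\Psi^0_x),
\]
with smooth functions $g^a(\Psi^0,\Psi^1)$; compare \cite{B25}.

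\subsection*{Reductions}

Differentiating the first equation of (\ref{MS}) gives $Qv_x=0$. Thus every
constant multiple of $v_x$ can serve as $\Phi$ in (\ref{LPhi}), and Theorem
\ref{T2} covers the one-parameter family of operators of \cite{B24}. The choice
$\Phi=-v_x$ gives the linearisation of the Mikhalev-Pavlov equation ($u=0$) and
of the interpolating equation ($v_x=au$).

For the dKP equation ($v=0$), the linearisation $P$ satisfies $P\p_x=\p_xQ$
\cite{B24}. Let $P\,\delta u=0$ and choose $\phi$ with $\phi_x=\delta u$. Then
$Q\phi$ depends only on $y,t$. On functions of $y,t$ we have $Q=-\p_y^2$, so
adding such a function to $\phi$ achieves $Q\phi=0$. Hence every smooth
solution of the linearised dKP equation is locally $\int\Psi_x\,d\l$ with an
admissible scalar wave function.

\section{Failure of completeness in five dimensions}

Consider the pair (\ref{Lax}) on $\R^5$ with
\[
V_1=\p_z+y\p_s,\qquad V_2=\p_w+x\p_s,\qquad h=b=0.
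\]
The fields $X_1,X_2$ commute and belong to the general class of \cite{B24}.
Their Abelian extension equation is
\be
Q\phi=\phi_{wx}-\phi_{zy}+x\phi_{xs}-y\phi_{ys}=0,
\label{Q5}
\ee
and (\ref{int}) still produces solutions of it.

\begin{theorem}\label{T3}
Let $g$ be a real smooth function on $\R$ that is not analytic at $0$. Then
\[
\phi=\int_0^w g\bigl(s-yz-x(w-w')\bigr)\,dw'
\]
solves (\ref{Q5}), but is not the integral of an admissible wave function on
any neighbourhood of the origin.
\end{theorem}

\begin{proof}
Put $\tau=s-yz$. Then $V_1\phi=0$ and $V_2\phi=g(\tau)$, so
$Q\phi=\p_xV_2\phi-\p_yV_1\phi=0$. Suppose that (\ref{int}) holds, and set
\[
\psi=\int_{-\infty}^\infty\frac{\Psi(\mu)}{i-\mu}\,d\mu,\qquad \chi=i\psi-\phi .
\]
From $V_A\Psi(\mu)=\mu\p_A\Psi(\mu)$ we get $(V_A-i\p_A)\psi=-\p_A\phi$, and
therefore $(V_A-i\p_A)\chi=-V_A\phi$. In the coordinates $z,w,x,y,\tau$ this
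reads
\[
(\p_z-i\p_x)\chi=0,\qquad \bigl(\p_w-i\p_y+(x+iz)\p_\tau\bigr)\chi=-g(\tau).
\]
Let $U(y,w,t)$ be the value of $i\chi$ at $x=y$, $z=w$, $\tau=-t/2$. The two
equations give
\[
U_y+iU_w-2i(y+iw)U_t=g(-t/2).
\]
By Lewy's theorem \cite{Lewy}, if this equation with real smooth $g$ has a
$C^1$ solution near the origin, then $g$ is analytic at $0$. This is a
contradiction.
\end{proof}

Adding variables that do not occur in the Lax pair gives a counterexample in
every higher dimension.

\section*{Appendix 1}
\subsection*{Normal form near the real spectral line}

We begin the proof of Lemma \ref{L1}. Put $\rho=1-|\nu|^2$. A smooth function
is called \emph{flat} if each of its derivatives is $O(\rho^p)$ for every $p$.

Replace $\xi$ by $\eta\xi$ and $\nabla_A$ by $\eta\nabla_A$, with $\eta>0$
small. On any fixed bounded region, the new operators depend smoothly on $\eta$
up to $\eta=0$. There they become
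\[
Y^0_0=\p_{\bar\nu},\qquad Y_A^0=\p_{\bar\xi_A}-\nu^k\p_{\xi_A},
\]
with zero connection matrices. A family of functions is called
\emph{negligible} if each of its derivatives in $\xi,\nu$ is $O(\eta\rho^p)$
for every $p$.

The model distribution $\cD^0$ annihilates the components of the map
\[
\Pi^0(\xi,\nu)=Z=(\nu,\omega)\in\C^n,\qquad \omega=\xi+\nu^k\bar\xi,\qquad n=m+1 .
\]
For $|\nu|<1$ this map is a diffeomorphism onto $\Delta\times\C^m$, because
\be
\zeta(Z):=\omega-\nu^k\bar\omega=(1-|\nu|^{2k})\,\xi .
\label{zeta}
\ee
It maps the boundary $|\nu|=1$ into the set $\{|\nu|=1,\ \zeta=0\}$.

\paragraph*{Solutions on the boundary}
By (i) and (iii), $\cR$ is integrable. On the boundary write $\nu=\e^{i\theta}$
and $\xi=\e^{ik\theta/2}(\xi'+i\xi'')$ with $\xi',\xi''\in\R^m$. For $\eta=0$
the leaves are the planes on which $\theta,\xi'$ are constant, and
$\omega=2\e^{ik\theta/2}\xi'$. For small $\eta$, the local leaf through a point
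with $|\xi|\le6$ is a graph over the ball $|\xi''|<7$, with slope $O(\eta)$. It
meets $\{\xi''=0\}$ in one point.

Define $\Pi$ on the leaf as the value of $\Pi^0$ at that point. By the
Frobenius theorem we can also solve $\nabla g=0$ and $\nabla\chi^*=\alpha$
along the leaf, with the initial values $g=I$ and $\chi^*=0$. These definitions
are invariant under
$(\theta,\xi',\xi'')\mapsto(\theta+2\pi,(-1)^k\xi',(-1)^k\xi'')$. They
therefore give smooth functions on $\{|\xi|\le6\}\times\p\Delta$. The functions
$(\Pi-\Pi^0)/\eta$ and $(g-I)/\eta$ are smooth up to $\eta=0$.

\paragraph*{Extension to the disc}
By Borel's lemma with parameters, a smooth function on the circle extends to
$\bD$ with flat $\bar\nu$-derivative. We extend $(\Pi-\Pi^0)/\eta$,
$(g-I)/\eta$ and $\chi^*$ in this way. For small $\eta$ the matrix $g$ is
invertible.

Suppose that $\beta$ is closed, $\beta_0$ is flat and $\beta$ vanishes on
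$\cR$. Then each $\beta_A$ vanishes on the boundary by (iii), and
$\p_{\bar\nu}\beta_A=\nabla_A\beta_0$ is flat. Induction on the order of the
normal derivative shows that $\beta_A$ is flat. We apply this to $d\Pi|_\cD$
(with the trivial connection), to $\nabla g$ and to $\alpha-\nabla\chi^*$. The
first two vanish at $\eta=0$, so they are negligible. The third is flat.

After the substitution $\chi\to\chi^*+g\chi$, we may thus assume that all
connection matrices are negligible and that $\alpha$ is flat.

\paragraph*{Change of coordinates}
Let $\Pi_\nu$ be the first component of $\Pi$, and set
\[
\Theta=(\Pi^0)^{-1}\circ\Pi
=\left(\frac{\zeta(\Pi)}{1-|\Pi_\nu|^{2k}},\;\Pi_\nu\right).
\]
The numerator and denominator vanish on the boundary, so they are $\rho$ times
smooth functions. The quotient of the denominator by $\rho$ is positive at
$\eta=0$. Hence $\Theta$ is smooth on $\{|\xi|\le6\}\times\bD$ and in $\eta$. It
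preserves $\{|\nu|=1\}$ and is the identity at $\eta=0$. For small $\eta$ it is
therefore a diffeomorphism onto a set containing $\{|\xi|\le5\}\times\bD$.

Transport all data by $\Theta$. Now $Y_j\Pi^0$ is negligible and
$Y_j=Y_j^0+O(\eta)$. The differentials of the components of $\Pi^0$ are
linearly independent over $\C$, also on the boundary, and their common kernel
is $\cD^0$. Subtracting negligible fields from the $Y_j$ therefore gives a
basis of $\cD^0$. After a change of basis in $\cD$, the differences $Y_j-Y_j^0$
are negligible.

Finally, we pass to the coordinates $Z$. By (\ref{zeta}), the derivatives of
$(\Pi^0)^{-1}$ grow at most like powers of $1/\rho$ for $|\xi|\le5$. Thus flat
and negligible functions retain these properties. After one more change of
basis, our system on $\Pi^0(\{|\xi|<5\}\times\Delta)$ becomes
\be
\nabla_j\chi:=\Bigl(\p_{\bar Z_j}+\sum_l\mu_{jl}\p_{Z_l}+B_j\Bigr)\chi=\alpha_j,
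\qquad 1\le j\le n .
\label{nf}
\ee
Here $\mu$ and $B$ are negligible, $\alpha$ is flat, the operators $\nabla_j$
commute, and $\nabla_i\alpha_j=\nabla_j\alpha_i$.

\section*{Appendix 2}
\subsection*{Pseudoconvex wedges and the $L^2$ estimate}

Let $e$ run over the $4m$ vectors obtained by multiplying the standard basis
vectors of $\C^m$ by $\pm1,\pm i$. For $1\le a\le2$ and a constant
$0<\kappa\le1/16$, put
\[
H_{e,a}=\operatorname{Re}(\bar e\cdot\zeta)+2|\zeta|^2-a\rho,\qquad
H_{0,a}=|\omega|^2+\kappa^2|\nu|^2-\kappa^2(1+a).
\]
Let $W_a\subset\C^n$ be the set where all these functions are negative. On
$W_a$ we have $|\nu|<1$, $|\omega|<2\kappa$ and $|\zeta|<4\rho$. Thus $|\xi|<4$,
and (\ref{nf}) is defined there. By (\ref{zeta}) we also have
\be
\Pi^0(\{|\xi|<\kappa/2\}\times\Delta)\subset W_1.
\label{incl}
\ee

At $\omega=0$, $|\nu|\le1$, the standard Levi form of $H_{e,a}$ is at least
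\[
|d\nu|^2-2|d\nu||d\omega|+2|d\omega|^2,
\]
which is positive definite. We fix $\kappa$ so small that all $H_{e,a}$ are
strictly plurisubharmonic on $\{|\nu|\le1,\ |\omega|\le2\kappa\}$. The same is
clearly true of $H_{0,a}$.

By the Newlander-Nirenberg and Koszul-Malgrange theorems, the commuting
operators (\ref{nf}) define a complex structure on $W_2$ and a holomorphic
bundle $\mathcal E$ over it. Since $\mu=O(\eta)$ in $C^1$, the functions
$H_{e,a}$, $H_{0,a}$ and $|Z|^2$ remain uniformly strictly plurisubharmonic for
this structure when $\eta$ is small. We now fix such an $\eta$, small enough
also for Appendix 1 and for $\Theta$ to map $\{|\xi|<\kappa/4\}$ into
$\{|\xi|<\kappa/2\}$. This choice does not depend on $\alpha$.

We use the H\"ormander-Demailly theorem \cite[Ch.~VIII, Theorems 5.2 and
6.1]{Dem} in the following form. Let an $n$-dimensional K\"ahler manifold have
a smooth plurisubharmonic exhaustion. Let a Hermitian holomorphic bundle on it
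have curvature bounded below, in the sense of Nakano, by the K\"ahler form
times the identity. Then each $\bar\p$-closed square integrable $(n,1)$-form
with values in the bundle is $\bar\p$ of an $(n,0)$-form of no greater $L^2$
norm.

On $W_a$ we take the exhaustion $-\log(-H_{0,a})-\sum_e\log(-H_{e,a})$ and the
K\"ahler potential $|Z|^2$. The metric is uniformly equivalent to the Euclidean
one. All derivatives of $\mu$ and $B$ are bounded, so the tensor product of
$\mathcal E$ with the anticanonical bundle has bounded curvature. Multiplying
its metric by $\exp(-C|Z|^2)$, with $C$ large, gives the required positivity.
Consequently, every smooth bounded closed form $\gamma$ on $W_a$ has a primitive
$U$ with
\be
\nabla U=\gamma,\qquad \|U\|\le C|\gamma|_0 .
\label{L2}
\ee
Here $\|\cdot\|$ is the Euclidean $L^2$ norm, and $|\cdot|_N$ is the supremum
of the derivatives of order at most $N$. All constants here and below are
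independent of $a$.

The system (\ref{nf}) is uniformly overdetermined elliptic, so $U$ is smooth in
$W_a$. Interior elliptic estimates, Sobolev embedding and scaling give, for a
multi-index $I$ and a point at distance at least $d\le1$ from $\p W_a$,
\be
|\p^IU(Z)|\le C_I\,d^{-|I|-n}\bigl(\|U\|+|\gamma|_{|I|+n+1}\bigr).
\label{ell}
\ee

We also need to know how $W_a$ behaves under dilations. For $Z\in W_2$ and
$0\le r\le1$,
\[
\zeta(rZ)=r^{k+1}\zeta(Z)+(r-r^{k+1})\omega,
\]
and the last term has norm at most $4\kappa(1-r^2)$. The function
$\max_e\operatorname{Re}(\bar e\cdot\zeta)+2|\zeta|^2$ is convex and
nonnegative, vanishes at $0$, and has Lipschitz constant at most $2$ on
$|\zeta|\le4\kappa$. Also $\rho(rZ)=r^2\rho(Z)+1-r^2$. It follows that
\[
\max_eH_{e,a}(rZ)\le r^2\max_eH_{e,a}(Z)-(a-8\kappa)(1-r^2).
\]
Directly, $H_{0,a}(rZ)\le r^2H_{0,a}(Z)-\kappa^2(1-r^2)$.

For $Z\in W_{a-\delta}$, all the defining functions of $W_a$ are at most
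$-\kappa^2\delta\rho(Z)$ at $Z$. They are uniformly Lipschitz on bounded sets.
Hence, for $\delta\ge0$, $a-\delta\ge1$ and $Z\in W_{a-\delta}$,
\be
rZ\in W_a,\qquad
\operatorname{dist}(rZ,\p W_a)\ge c\,\bigl(\delta\rho(Z)+1-r\bigr),\qquad c>0.
\label{dist}
\ee

\section*{Appendix 3}
\subsection*{Smoothness up to the real spectral line}

The solution given by (\ref{L2}) may be singular as $\rho\to0$. We correct it
by smoothing and iteration.

By \cite[Ch.~VI, \S3.2, Lemma 1]{Stein}, there is a continuous rapidly
decreasing function $K$ on $[1,\infty)$ with $\int K\,ds=1$ and
$\int s^pK\,ds=0$ for all integers $p\ge1$. For $0<\eps<1$ and a function $U$
on $W_a$, define
\[
S_\eps U(Z)=\int_1^\infty K(s)\,U(\e^{-\eps s}Z)\,ds,\qquad Z\in W_a .
\]
If $\nabla U=\gamma$, then (\ref{ell}) and (\ref{dist}) with $\delta=0$ give
\be
|S_\eps U|_N\le C_N\,\eps^{-N-n}\bigl(\|U\|+|\gamma|_{N+n+1}\bigr).
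\label{S1}
\ee
If $U$ has bounded derivatives, Taylor's formula in $\eps s$ and the moment
conditions give
\be
|S_\eps U-U|_N\le C_{N,p}\,\eps^p\,|U|_{N+p}.
\label{S2}
\ee
From now on the constants may depend on the fixed form $\alpha$, but not on $U$
or $\eps$.

\begin{lemma}\label{L2lem}
Let $\nabla U=\alpha$ on $W_a$, and let $\delta=\eps^{1/4}\le a-1$. Then on
$W_{a-\delta}$, for all $N$ and $p$,
\[
|\nabla S_\eps U-\alpha|_N\le C_{N,p}\,\eps^p\,(1+\|U\|).
\]
\end{lemma}

\begin{proof}
Put $r=\e^{-\sigma}$ and $\Gamma(\sigma,Z)=\nabla\bigl(U(rZ)\bigr)-\alpha(Z)$.
Then $\nabla S_\eps U-\alpha=\int K(s)\Gamma(\eps s,Z)\,ds$. The equation for
$U$ gives
\begin{align*}
\Gamma_j={}&r\alpha_j(rZ)-\alpha_j(Z)
+r\sum_l\bigl(\mu_{jl}(Z)-\mu_{jl}(rZ)\bigr)(\p_{Z_l}U)(rZ)\\
&+\bigl(B_j(Z)-rB_j(rZ)\bigr)U(rZ),
\end{align*}
so $\Gamma(0,Z)=0$. Fix $Z\in W_{a-\delta}$ and a multi-index $I$. We omit the
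common factor $1+\|U\|$ from the estimates.

Suppose first that $\rho(Z)\ge\delta$. By (\ref{dist}), the point $rZ$ is at
distance at least $c\,\eps^{1/2}$ from $\p W_a$ for all $\sigma\ge0$. By
(\ref{ell}),
\[
|\p_\sigma^p\p_Z^I\Gamma|\le C\eps^{-(p+|I|+n+1)/2}.
\]
Apply Taylor's formula at $\sigma=0$ with remainder of order $p$. The
polynomial part has zero integral against $K$. The remainder contributes at
most $C\eps^{(p-|I|-n-1)/2}$.

Suppose next that $\rho(Z)<\delta$, and put $\sigma=\eps s$. For all $s\ge1$
the distance from $rZ$ to $\p W_a$ is at least $c\eps/2$, so
$|\p_Z^I\Gamma|\le C\eps^{-|I|-n-1}$. If $s\le\eps^{-3/4}$, then
$\rho(rZ)\le\rho(Z)+2\eps s\le3\delta$. Every term of $\p^I_Z\Gamma$ contains a
derivative (possibly of order zero) of $\alpha$, $\mu$ or $B$ at $Z$ or $rZ$.
Flatness therefore improves the bound by a factor $C_p\delta^p$. The integral
of $|K|$ over $s>\eps^{-3/4}$ is $O(\eps^p)$ for every $p$.

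Since $p$ is arbitrary in both cases, the lemma follows.
\end{proof}

\begin{proof}[Completion of the proof of Lemma \ref{L1}]
Let $\eps_{j+1}=\eps_j^2$, with $\eps_0$ so small that $\sum_j\eps_j^{1/4}<1$.
Put $a_0=2$, $a_{j+1}=a_j-\eps_j^{1/4}$ and $W^j=W_{a_j}\supset W_1$. Start
with a solution of $\nabla U_0=\alpha$ on $W^0$ given by (\ref{L2}).

Given a solution of $\nabla U_j=\alpha$ on $W^j$, set
\[
\chi_j=S_{\eps_j}U_j,\qquad \gamma_j=\alpha-\nabla\chi_j .
\]
The form $\gamma_j$ is closed. Solve $\nabla\psi_j=\gamma_j$ on $W^{j+1}$ by
(\ref{L2}), and put $U_{j+1}=\chi_j+\psi_j$. Then $\nabla U_{j+1}=\alpha$.

By (\ref{S1}), (\ref{L2}) and Lemma \ref{L2lem},
\[
1+\|U_{j+1}\|\le C\eps_j^{-n}(1+\|U_j\|).
\]
Since $\prod_{i<j}\eps_i\ge\eps_j$ and $C^j=O(\eps_j^{-1})$, we get
$1+\|U_j\|=O(\eps_j^{-n-1})$. The same three estimates now give, on $W^{j+1}$
and for all $N,p$,
\[
|\chi_j|_N=O(\eps_j^{-N-2n-1}),\qquad |\gamma_j|_N+\|\psi_j\|=O(\eps_j^{\,p}).
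\]
We write
\[
\chi_{j+1}-\chi_j=(S_{\eps_{j+1}}-1)\chi_j+S_{\eps_{j+1}}\psi_j .
\]
By (\ref{S2}), the norm $|\cdot|_N$ of the first term is
$O(\eps_j^{2p-(N+p)-2n-1})$. By (\ref{S1}), that of the second is
$O(\eps_j^{p-2N-2n})$. Taking $p$ large, we see that $\chi_j$ converges
uniformly on $W_1$ with all derivatives. The limit $\chi$ has bounded
derivatives of every order, and $\nabla\chi=\alpha$ because $\gamma_j\to0$.

The map $\Pi^0$ is polynomial. By (\ref{incl}), $\chi\circ\Pi^0$ has bounded
derivatives of every order on the convex set $\{|\xi|<\kappa/2\}\times\Delta$,
so it extends smoothly to $|\nu|=1$. Undoing the change of coordinates $\Theta$,
the substitution $\chi\to\chi^*+g\chi$ and the rescaling gives the required
solution on $B'\times\bD$, where $B'=\{|\xi|<\kappa\eta/4\}$. This ball does
not depend on $\alpha$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B24} L.V. Bogdanov, On some linear equations associated with
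dispersionless integrable systems, arXiv:2404.18078 (2024).

\bibitem{B21} L.V. Bogdanov, Matrix extension of multidimensional
dispersionless integrable hierarchies, Theor. Math. Phys. 209 (2021) 1319.

\bibitem{Serg17} A. Sergyeyev, A simple construction of recursion operators for
multidimensional dispersionless integrable systems, J. Math. Anal. Appl. 454
(2017) 468--480.

\bibitem{EPW} M.G. Eastwood, R. Penrose and R.O. Wells, Cohomology and massless
fields, Commun. Math. Phys. 78 (1981) 305--351.

\bibitem{Hit} N.J. Hitchin, Linear field equations on self-dual spaces, Proc.
Roy. Soc. Lond. A 370 (1980) 173--191.

\bibitem{Ary} M. Aryapoor, The Penrose transform in the split signature,
arXiv:0812.3692 (2008).

\bibitem{John} F. John, The ultrahyperbolic differential equation with four
independent variables, Duke Math. J. 4 (1938) 300--322.

\bibitem{Wood} N.M.J. Woodhouse, Contour integrals for the ultrahyperbolic wave
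equation, Proc. Roy. Soc. Lond. A 438 (1992) 197--206.

\bibitem{East} M.G. Eastwood, Complex methods in real integral geometry (with
T.N. Bailey and C.R. Graham), Rend. Circ. Mat. Palermo (2) Suppl. 46 (1997)
55--71.

\bibitem{Nak} F. Nakata, Wave equations and the LeBrun-Mason correspondence,
arXiv:0907.0928 (2009).

\bibitem{B25} L.V. Bogdanov, The Orlov-Schulman symmetries of the
Manakov-Santini hierarchy, Lobachevskii J. Math. 46 (2025) 5753--5762.

\bibitem{B26} L.V. Bogdanov, Orlov-Schulman symmetries of the self-dual
conformal structure equations, arXiv:2604.19282 (2026).

\bibitem{MSer} M. Marvan and A. Sergyeyev, Recursion operators for
dispersionless integrable systems in any dimension, Inverse Problems 28 (2012)
025011.

\bibitem{Mas} L.J. Mason, Global anti-self-dual Yang-Mills fields in split
signature and their scattering, arXiv:math-ph/0505039 (2005).

\bibitem{LM} C. LeBrun and L.J. Mason, Nonlinear gravitons, null geodesics, and
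holomorphic disks, Duke Math. J. 136 (2007) 205--273.

\bibitem{Duf} A. Dufresnoy, Sur l'op\'erateur $d''$ et les fonctions
diff\'erentiables au sens de Whitney, Ann. Inst. Fourier 29 (1979) 229--238.

\bibitem{BDM} L.V. Bogdanov, V.S. Dryuma and S.V. Manakov, Dunajski
generalization of the second heavenly equation: dressing method and the
hierarchy, J. Phys. A 40 (2007) 14383--14393.

\bibitem{DFK} M. Dunajski, E.V. Ferapontov and B. Kruglikov, On the
Einstein-Weyl and conformal self-duality equations, J. Math. Phys. 56 (2015)
083501.

\bibitem{MS07} S.V. Manakov and P.M. Santini, A hierarchy of integrable PDEs in
2+1 dimensions associated with 2-dimensional vector fields, Theor. Math. Phys.
152 (2007) 1004--1011.

\bibitem{Lewy} H. Lewy, An example of a smooth linear partial differential
equation without solution, Ann. of Math. 66 (1957) 155--158.

\bibitem{Dem} J.-P. Demailly, \emph{Complex Analytic and Differential
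Geometry}, Institut Fourier, Grenoble, 2012.

\bibitem{Stein} E.M. Stein, \emph{Singular Integrals and Differentiability
Properties of Functions}, Princeton University Press, 1970.

\end{thebibliography}
\end{document}
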